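# Completeness of Lie Bracket Approximations for Extremum Seeking Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lie bracket approximations explain extremum seeking as an imitation of gradient flow, and other optimization algorithms have since been imitated one at a time. This paper determines everything that can be imitated. We consider agents that measure only their own maps, have no internal states and do not communicate. Under a mild nondegeneracy condition, a vector field that depends on the unknown maps is a limit of Lie bracket systems if and only if it satisfies an observability condition. The condition is that each agent's velocity is determined by the maps of the agents that influence it, directly or indirectly, on the region explored by the dither. Feedback that is cubic in the saturated measurement suffices, the degree three is optimal, and internal states do not enlarge the class. An analogous theorem holds for unknown nonholonomic dynamics. We deduce a necessary and sufficient condition for a target to be stabilizable by extremum seeking. It covers global maxima of nonconcave maps, Nash equilibria of games without a potential or monotonicity, and social optima. For analytic maps the dither can be arbitrarily small. In particular, one fixed memoryless law converges, from every initial state, to a global maximizer of every polynomial whose set of maximizers is nonempty and bounded.

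## 1. Introduction

A vehicle that measures only the strength of a signal can still find its source: it oscillates, and it lets the measurement modulate the oscillation. Dürr, Stanković, Ebenbauer and Johansson [1] explained this by treating the oscillating signals as inputs of an input-affine system. Its trajectories follow a system built from Lie brackets, which turns out to be a gradient flow. They obtained practical stability of maxima, for one agent and for potential games, in regions without other critical points.

This viewpoint raises two questions. Which systems other than gradient flows can be obtained in this way? Which points can extremum seeking find? We answer both, in three steps.

First, we characterize the vector fields that extremum seeking can approximate (Theorem 1). Earlier work treats particular fields: gradient flows with general generating vector fields [2], Newton's method with auxiliary states [3], flows driven by higher derivatives [4], and RMSprop [5]. Already the squared gradient in [5] needs a construction of its own. The approximation of a *given* iterated bracket by oscillating inputs is well understood [7, 8]. To our knowledge, it was not known which fields can be assembled from the brackets that a measurement provides. We show that every field is available unless it requires information that no uncoupled controller could have. Theorem 2 gives the corresponding result for unknown nonholonomic systems, for which gradient-like schemes are known [6].

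Second, we give a necessary and sufficient condition for stabilizing a target that depends on the unknown maps (Theorem 3). The global schemes in [16, 17] use a large dither and need conditions on the smoothed map. Nash seeking by gradient approximation needs a potential [1] or a condition such as diagonal dominance [18]. Time-invariant uncoupled dynamics without internal states cannot stabilize the equilibria of all games [19], although internal states designed for a given game restore local stability [20]. Theorem 3 needs no concavity, potential or monotonicity. It also yields social optima without communication, a goal reached for finite games by stochastic rules with memory in [21].

Third, we remove the residual error and the bound on the initial state (Theorem 4). Exact convergence is known for maps with suitable growth and a single critical point [2, 22]. We obtain one law that finds a global maximizer of polynomials of every degree.

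Several ingredients have precedents. Applying polynomial approximation to a Lie algebra over a parameter space is the basic idea of ensemble control [9, 10, 11]. Identities of the type of (2) below are familiar in the structure theory of Lie algebras of vector fields [12, 13]. Signalling through the plant by time-varying feedback is known in linear decentralized control [14], and Lie brackets relay information along a communication graph in [15]. The new step is to show that the brackets generated by measurements alone contain a multiplicative algebra, and that this algebra separates everything the agents can observe.

Our results are existence theorems. They give no bounds on frequencies or gains (see Section 5.2).

### 1.1. Organization

Section 2 explains the mechanism. Section 3 states the characterizations, and Section 4 derives the stabilization results. Section 5 discusses the assumptions, Section 6 gives examples and Section 7 concludes. Theorems 1 and 2 are proved in the appendices.

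### 1.2. Notation

For $r\in(0,\infty]$, $B_r$ is the open Euclidean ball of radius $r$ about $0$. Spaces of smooth maps carry the topology of locally uniform convergence of all derivatives. For vector fields $X,Y$ and a function $a$, we write $Xa$ for the derivative of $a$ along $X$, $e^{\tau X}$ for the flow, and $[X,Y]=DY\,X-DX\,Y$. A vector $v$ is identified with the constant vector field, whose derivative is also written $\partial_v$. The pullback by a diffeomorphism $g$ is $g^*X=(Dg)^{-1}X\circ g$. We fix the saturation $\sigma=\tanh$ and use only that it is smooth with $|\sigma|\le1$ and $\sigma'>0$.

## 2. Main Idea

Consider one agent on the real line,
$$\dot x=u_0(t)+f(x)u_1(t).\tag{1}$$
For $u_0=\sqrt\omega\cos\omega t$, $u_1=\sqrt\omega\sin\omega t$ and large $\omega$, the trajectories follow $\dot z=\frac12[1,f](z)=\frac12f'(z)$, see [1]. Other inputs produce longer brackets. Brackets differentiate, but it is not evident that they can multiply or divide, as the Newton field $-f'/f''$ would require.

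Let $X$ be a direction in which an agent can move and let $a$ be its measurement. For every vector field $Y$,
$$2[aX,[aX,Y]]-[a^2X,[X,Y]]-[X,[a^2X,Y]]=4(Xa)(Ya)\,X.\tag{2}$$
We use this identity in two ways.

For $Y=\varphi X$, it multiplies an available coefficient $\varphi$ by $(Xa)^2$. If $a^3X$ is available as well, then any two available coefficients can be multiplied, up to a fixed weight. The Stone–Weierstrass theorem then supplies continuous functions of them.

For $Y=\psi e$, where $e$ is a direction of a second agent, the right-hand side of (2) moves only the first agent, at a rate proportional to $\psi$. Thus whatever the second agent can compute is passed to the first, provided that it influences the first agent's measurement.

This suggests the following procedure. Choose a vector field as if all maps were known, check that it uses only observable information, and prove stability for that field.

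## 3. Lie Bracket Systems of a Class of Input-Affine Systems

### 3.1. Feedback Laws and Realizability

There are $N$ agents with positions $x^i\in\mathbb R^{n_i}$. We write $x=(x^1,\dots,x^N)\in\mathbb R^n$ and denote by $E^i\subseteq\mathbb R^n$ the subspace in which agent $i$ moves. Agent $i$ measures $f^i(x)\in\mathbb R^{m_i}$, where usually $m_i=1$. The smooth map $f=(f^1,\dots,f^N)$ is an unknown member of a given family $\mathcal K$. The functions $\sigma\circ f^i_l$ are called the *readings* of agent $i$.

A *law* is a system
$$\dot x^i=\dot c^i(t)+\sum_{l=1}^{m_i}\sum_{p=0}^{3}\sigma\big(f^i_l(x)\big)^p\,u^i_{lp}(t),\qquad i=1,\dots,N,\tag{3}$$
where $c$ and $u^i_{lp}$ are smooth functions of time that do not depend on $f$. The law is *periodic* if these signals have a common period. We call $c$ the *probing signal* and $z=x-c(t)$ the *center*. All solutions of (3) exist for all times.

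For comparison, we also consider general *uncoupled controllers*
$$\dot x^i=k^i(t,\xi^i,f^i(x)),\qquad\dot\xi^i=h^i(t,\xi^i,f^i(x)),\qquad\xi^i(t_0)=0.\tag{4}$$
They have any finite number of internal states, and $k^i,h^i$ are continuous and locally Lipschitz in the last two arguments. With (4) we allow any continuous probing signal $c$ and again put $z=x-c(t)$.

**Definition 1.** Let $D\subseteq\mathbb R^n$ be open. An *algorithm* is a continuous map $V:\mathcal K\times D\to\mathbb R^n$ that is Lipschitz in $x$ on each compact subset of $D$, uniformly in $f$.

**Definition 2.** Let $\rho\in[0,\infty)$. An algorithm $V$ is *realizable with range $\rho$* if for all $r>\rho$, $\epsilon>0$, $T>0$ and compact $C\subseteq D$ there is a periodic law with $\sup|c|<r$ and the following property. For every $f\in\mathcal K$, every $t_0\in\mathbb R$ and every solution $\zeta:[t_0,t_0+T]\to C$ of $\dot\zeta=V(f,\zeta)$, the solution with $z(t_0)=\zeta(t_0)$ satisfies
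$$|z(t)-\zeta(t)|<\epsilon,\qquad t\in[t_0,t_0+T].$$

The case $\rho=0$ is the regime of [1], in which the position itself follows the limit system.

The center is driven by the vector fields
$$b(f,z)=\sigma\big(f^i_l(z+c)\big)^p\,v,\qquad v\in E^i,\quad c\in B_r,\quad p\in\{0,1,2,3\}.\tag{5}$$
Let $\mathfrak g_r$ be the real Lie algebra that they generate, with brackets taken in $z$ for each fixed $f$. Its elements are the *Lie bracket systems*. Their coefficients with respect to the iterated brackets do not depend on $f$.

### 3.2. Characterization of the Realizable Algorithms

Fix $r\in(0,\infty]$ and $q=(f,x)$. We call $x+B_r$ the *window* of $q$. Write $j\to i$ if $\partial f^i/\partial x^j$ does not vanish identically on the window. These edges form the *influence graph*. Let $S^i(q)$ consist of $i$ and all agents from which a directed path leads to $i$.

For $q'=(g,x')$, write $q\sim^i_r q'$ if
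$$f^j(x+c)=g^j(x'+c)\qquad\text{for all }c\in B_r\text{ and }j\in S^i(q).$$
In that case $S^i(q')=S^i(q)$, so $\sim^i_r$ is an equivalence relation.

**Definition 3.** An algorithm $V$ is *observable with range $\rho$* if $q\sim^i_r q'$ implies $V^i(q)=V^i(q')$, for all $i$, all $r>\rho$ and all $q,q'\in\mathcal K\times D$.

We impose two assumptions.

- **A1** The family $\mathcal K$ is compact.
- **A2** For all $r>\rho$, $q\in\mathcal K\times D$ and $i$, we have $i\to i$.

Assumption A2 says that an agent's measurement is not independent of its own position on an entire window.

**Theorem 1.** *Let A1 and A2 hold. For an algorithm $V$ the following are equivalent.*

1. *$V$ is observable with range $\rho$.*
2. *For every $r>\rho$ and compact $C\subseteq D$, $V$ is a uniform limit on $\mathcal K\times C$ of elements of $\mathfrak g_r$.*
3. *$V$ is realizable with range $\rho$.*
4. *$V$ satisfies Definition 2 with uncoupled controllers (4) in place of periodic laws.*

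The proof is in Appendix B.

**Remark 1.** If each $V^i$ is a function of finitely many derivatives of $f^i$ at $x$, then $V$ is observable with range $0$. For example, the Newton flow of a compact family of maps with invertible Hessians is realizable without filters. Algorithms with auxiliary states, such as momentum methods and RMSprop, are covered by appending these states to both $x^i$ and $f^i$.

**Remark 2.** Suppose that the influence graph is always strongly connected. Then observability says only that $V(f,x)$ is determined by the map $c\mapsto f(x+c)$ on $B_r$, for each $r>\rho$. Every such centralized algorithm is therefore realizable without communication.

### 3.3. Unknown Input Vector Fields

Now consider a single agent whose dynamics are unknown as well:
$$\dot x=\sum_{\alpha=1}^m u_\alpha X_\alpha(x),\qquad y=f(x)\in\mathbb R,\qquad x\in\mathbb R^n.\tag{6}$$
The plant $P=(X_1,\dots,X_m,f)$ belongs to a family $\mathcal P$. A law is a feedback $u=\sum_{p=0}^3\sigma(y)^pu_p(t)$ with smooth $u_p:\mathbb R\to\mathbb R^m$. Algorithms and realizability are defined as before, with $\mathcal P$ in place of $\mathcal K$, $D=\mathbb R^n$ and $z=x$.

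- **A3** The family $\mathcal P$ is compact, and $|X_\alpha(x)|\le K(1+|x|)$ with one constant $K$.
- **A4** For every plant and at every point, the iterated brackets of the $X_\alpha$ span $\mathbb R^n$, and the differentials of the functions $X_{\alpha_1}\cdots X_{\alpha_k}f$, $k\ge0$, span its dual.

Assumption A4 consists of the controllability and observability rank conditions of [23]. A *local isomorphism* from $P$ to $P'$ is a diffeomorphism $\theta$ between open sets with $D\theta\,X_\alpha=X'_\alpha\circ\theta$ for all $\alpha$ and $f'\circ\theta=f$.

**Theorem 2.** *Let A3 and A4 hold. An algorithm $V$ is realizable if and only if*
$$D\theta(x)V(P,x)=V(P',\theta(x))$$
*for all $P,P'\in\mathcal P$, all local isomorphisms $\theta$ from $P$ to $P'$, and all $x$ in the domain of $\theta$.*

The proof is in Appendix C.

**Remark 3.** If there are no local isomorphisms other than identities from a plant to itself, then every algorithm is realizable. A vector field designed with full knowledge of the model and the state can then be followed by static feedback of one scalar output, even in directions that are not actuated.

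## 4. Extremum Seeking Beyond Local Extrema and Potential Games

We return to the setting of Section 3.1. A *target* is a map $s:\mathcal K\to\mathbb R^n$. Influence graphs are now taken with $r=\infty$, so they do not depend on $x$. We assume:

- **B1** For every $f\in\mathcal K$ and every $i$, we have $i\to i$.

**Definition 4.** A target is *identifiable* if $(f,x)\sim^i_\infty(g,x')$ implies $s^i(f)-x^i=s^i(g)-x'^i$, for all $i$.

Thus $s^i$ commutes with translations and ignores the maps of agents that have no influence on agent $i$.

### 4.1. Periodic Laws

**Theorem 3.** *Let A1 and B1 hold and let $s$ be continuous. The following are equivalent.*

1. *The target $s$ is identifiable.*
2. *For all $R,\epsilon,\lambda>0$ there is a periodic law such that, for all $f\in\mathcal K$ and $t_0\in\mathbb R$, the bound $|z(t_0)-s(f)|\le R$ implies*
$$|z(t)-s(f)|\le e^{-\lambda(t-t_0)}|z(t_0)-s(f)|+\epsilon,\qquad t\ge t_0.\tag{7}$$
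3. *For all $R,\epsilon>0$ there are an uncoupled controller and a probing signal such that, for all $f\in\mathcal K$, the bound $|z(0)-s(f)|\le R$ implies $\limsup_{t\to\infty}|z(t)-s(f)|\le\epsilon$.*

*If these conditions hold and every $f\in\mathcal K$ is real analytic, then one can take $c=0$ in 2, so that (7) holds for the position $x$ itself.*

*Proof.* We use Proposition 1 and Lemmas 4 and 5 from Appendix B.

Clearly 2 implies 3. Assume 3 and let $(f,x_0)\sim^i_\infty(g,x_0')$. Choose $R$ larger than $|x_0-s(f)|$ and $|x_0'-s(g)|$, and start the two centers at $x_0$ and $x_0'$. By Lemma 5, agent $i$ has the same displacement in both systems at all times. Hence $s^i(f)-x_0^i$ and $s^i(g)-x_0'^i$ differ by at most $2\epsilon$. Since $\epsilon$ is arbitrary, 1 follows.

Assume 1 and put $V(f,x)=\lambda(s(f)-x)$. Let $C$ be a closed ball that contains every point within distance $R+1$ of $s(\mathcal K)$, and choose $\eta>0$ with $\eta+2\eta/\lambda\le1$. Proposition 1 with $r=\infty$ gives $W\in\mathfrak g_\infty$ within $\eta$ of $V$ on $\mathcal K\times C$. Take the law of Lemma 4 for $W$, with period $\delta<1/\lambda$.

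Let $z_0,z_1,\dots$ be the values of the center at the successive multiples of $\delta$ from $t_0$ on, and abbreviate $s=s(f)$. Then $|z_0-s|\le|z(t_0)-s|+\eta$. As long as $z_k\in C$,
$$|z_{k+1}-s|\le(1-\lambda\delta)|z_k-s|+2\eta\delta.$$
By induction, $z_k\in C$ and $|z_k-s|\le e^{-\lambda k\delta}|z_0-s|+2\eta/\lambda$ for all $k$. Part (ii) of Lemma 4 now gives (7) with
$$(e^{2\lambda\delta}-1)R+2\eta+2\eta/\lambda$$
in place of $\epsilon$. This is less than $\epsilon$ for small $\eta$ and $\delta$, which proves 2.

For analytic maps, the identity theorem shows that the influence graph and $\sim^i_r$ do not depend on $r$. The same argument therefore works with $r=\epsilon/3$. Apply it with $R+\epsilon/3$ and $\epsilon/3$ in place of $R$ and $\epsilon$. Then (7) holds for $x$, and $\dot c$ can be absorbed into the terms with $p=0$. ∎

For analytic families, the choice $R=\omega$, $\epsilon=1/\omega$, $\lambda=1$ gives laws indexed by $\omega$. Under them, $s(f)$ is semi-globally practically uniformly asymptotically stable in the sense of [1], simultaneously for all $f\in\mathcal K$.

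**Corollary 1.** *Let A1 and B1 hold, let all $f^i$ be scalar, and let $s(\mathcal K)$ be bounded. Statement 2 of Theorem 3 holds in each of the following cases.*

- (a) *$N=1$, and $s(f)$ is the unique global maximizer of $f$.*
- (b) *$s(f)$ is the unique Nash equilibrium of the game with payoffs $f^i$, and for each $i$ the game among the agents in $S^i$ has only one equilibrium. The second condition is automatic for strongly connected influence graphs.*
- (c) *The influence graphs are strongly connected, and $s(f)$ is the unique global maximizer of $\sum_if^i$.*

*Proof.* The inequalities that define maximizers and equilibria pass to limits. Hence $s$ has a closed graph and, being bounded, is continuous.

All three targets commute with translations. This gives identifiability when $S^i$ contains all agents. In case (b), the payoffs of the agents in $S^i$ depend only on the positions of these agents. The corresponding components of $s(f)$ therefore form an equilibrium of the smaller game. By uniqueness they are determined by that game, and they commute with its translations. ∎

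### 4.2. Exact Convergence with a Single Law

**Theorem 4.** *Let $\mathcal K$ be a family of real analytic maps that satisfies B1. Suppose that $\mathcal K$ is a countable union of compact sets on each of which $s$ is continuous. Then $s$ is identifiable if and only if there is a law (3) such that*
$$\lim_{t\to\infty}x(t)=s(f)$$
*for every $f\in\mathcal K$, every $t_0\ge0$ and every $x(t_0)\in\mathbb R^n$. The law can be chosen with $|\dot x|\le1$.*

*Proof.* Necessity follows from Lemma 5, as in Theorem 3.

For sufficiency, take finite unions to write $\mathcal K=\bigcup_k\mathcal K_k$ with increasing compact sets on which $s$ is continuous. We build the law in stages. Since $|\sigma|\le1$, the length of the path during stage $k$ has a bound $\ell_k$ that is independent of $f$ and of the state. Given the earlier stages, put
$$R_k=k+\ell_1+\dots+\ell_{k-1}+\max_{\mathcal K_k}|s|.$$
Stage $k$ uses the law of Theorem 3 for $\mathcal K_k$ with $c=0$, $R=R_k$, $\epsilon=1/k$ and $\lambda=1$. It lasts a whole number of periods, of total duration at least $1+\log(kR_k)$.

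We then slow each stage down by a constant factor, so that $|\dot x|\le1$. This does not change the paths. The signals vanish near the ends of each stage by Lemma 4, so their concatenation is smooth.

Fix $f$, $t_0$ and $x(t_0)$. For all large $k$, stage $k$ begins after $t_0$, and we have $f\in\mathcal K_k$ and $|x(t_0)|\le k$. Hence $|x-s(f)|\le R_k$ at the beginning of that stage. By (7), the distance is at most $2/k$ at its end, and at most $2/k+1/(k+1)$ throughout stage $k+1$. ∎

**Corollary 2.** *For each $n$ there are smooth signals $u_0,\dots,u_3$ with the following property. If $f$ is any polynomial on $\mathbb R^n$ whose set of global maximizers is nonempty and bounded, then every solution of*
$$\dot x=\sum_{p=0}^3\tanh\big(f(x)\big)^p\,u_p(t)$$
*converges to a global maximizer of $f$.*

*More generally, fix $n_1,\dots,n_N$. One law converges to a Nash equilibrium of every polynomial game that satisfies B1, has a strongly connected influence graph, and has a nonempty bounded set of equilibria. The same holds with maximizers of $\sum_if^i$ in place of equilibria.*

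*Proof.* The first statement is the case $N=1$, where boundedness of the set of maximizers implies B1. In each case the solution set is compact. Let $s(f)$ be its lexicographically smallest point. This choice commutes with translations, so it is identifiable.

For polynomials of degree at most $d$, both the family and $s$ are semialgebraic in the coefficients, by the Tarski–Seidenberg theorem. The domain of a semialgebraic map has a finite partition into cells, each homeomorphic to some $\mathbb R^k$, on which the map is continuous [24, Chapter 3]. Each cell is a countable union of compact sets. Take the union over $d$ and apply Theorem 4. ∎

## 5. Discussion

### 5.1. Sharpness

*The degree three cannot be lowered.* Let $N=n=1$ and $\mathcal K=\{f\}$, where $f'>0$ and $\sigma(f(x))=x$ for $|x|\le1/2$. Since $f$ is injective, every algorithm is observable with range $0$. On that interval, a law of degree at most two is a Riccati equation, so it preserves the cross-ratio of four solutions. The flow $x\mapsto x/\sqrt{1-2tx^2}$ of $V=x^3$ does not preserve it. Hence such laws cannot realize $V$ with range $0$.

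*Dependence on the agent's own position cannot be dropped.* Take two agents with scalar positions $x_1,x_2$, the single map $f=(x_2,x_1)$, and the identifiable target $s=0$. The right-hand side of every law (3) has zero divergence. Its flow preserves area, which contradicts (7) when $\epsilon<R$.

*Analyticity in Theorem 4 cannot be replaced by smoothness.* Let $f_0=-x^2$. Obtain $f_k$ by adding a bump supported in $[k,k+1]$, so that $f_k$ has its unique global maximizer there. A convergent trajectory for $f_0$ is bounded. It is therefore also a trajectory for $f_k$ when $k$ is large, and then it has the wrong limit.

### 5.2. Limitations

The Stone–Weierstrass argument gives no bound on the length of the brackets, and hence none on periods, gains or the convergence time in Theorem 4. The explicit schemes in [1]–[6] remain preferable where they apply.

Finding a distant maximum with a small dither amounts to analytic continuation, so it must be expected to tolerate very little noise. A large probing signal avoids this mechanism, but then only the center converges. The agents also need a common clock, and the maps are static.

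## 6. Examples

**A double well.** Let
$$f(x)=-(\xi^2-1)^2+\vartheta\xi+\kappa,\qquad\xi=x-b,$$
with unknown parameters $|b|,|\kappa|\le1$ and $\frac1{10}\le|\vartheta|\le1$. There are two local maxima, and the gradient flow remains in the basin in which it starts. The global maximum lies at $\xi=\gamma(\vartheta)$, the unique root of $4\gamma^3-4\gamma=\vartheta$ with the sign of $\vartheta$. Since
$$\xi=-\frac{f'''(x)}{24},\qquad\vartheta=f'(x)+4\xi^3-4\xi,$$
the field $V=\gamma(\vartheta)-\xi$ is a function of $f'(x)$ and $f'''(x)$. By Theorem 1 it is realizable with arbitrarily small dither. Its trajectories leave the lower maximum, cross the valley and converge to the higher one.

**A game in which gradient play fails.** Two agents with scalar positions have the payoffs
$$f^1=-\tfrac12x_1^2+\alpha_1x_1x_2+\beta_1x_1,\qquad f^2=-\tfrac12x_2^2+\alpha_2x_1x_2+\beta_2x_2.$$
The parameters range over a compact set on which $\alpha_1\alpha_2\ne1$. If $\alpha_1\alpha_2>1$, the unique equilibrium $s$ is a saddle of gradient play for all positive gains. With $G_i=\partial f^i/\partial x_i$, we have
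$$s_1-x_1=\frac{G_1+\alpha_1G_2}{1-\alpha_1\alpha_2},\qquad s_2-x_2=\frac{G_2+\alpha_2G_1}{1-\alpha_1\alpha_2}.$$
Agent 1 needs information about $f^2$ only when $\alpha_1\neq0$, which is exactly when $2\to1$. The same holds for agent 2. By Theorem 3, one periodic law practically stabilizes the equilibria of the whole family.

## 7. Conclusion

Under the stated nondegeneracy assumptions, the only restriction on the Lie bracket systems of extremum seeking is the information that can reach each agent. Memoryless cubic feedback realizes every algorithm that respects this restriction, and it practically stabilizes every continuous identifiable target. Local extrema and the absence of a potential obstruct gradient approximation, but they do not obstruct extremum seeking. Bounding the bracket length needed for a given family of maps remains open.

## Appendix A. Preliminary Lemmas

Let $\Pi$ be a compact parameter space, which will be $\mathcal K$ or $\mathcal P$. In this appendix, functions and vector fields are defined on $\Pi\times\mathbb R^n$ and are smooth in $x$, with all $x$-derivatives jointly continuous. Let $\mathfrak g$ be a real Lie algebra of such fields.

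For $X\in\mathfrak g$, define the real vector space
$$\mathcal N_X=\{\varphi:\varphi X\in\mathfrak g\},$$
which contains $1$. Write $q\equiv_Xq'$ if $\varphi(q)=\varphi(q')$ for all $\varphi\in\mathcal N_X$.

A *channel* is a pair $(X,a)$ with $a^pX\in\mathfrak g$ for $p=0,1,2,3$. Its *weight* is $w=(Xa)^5$. It is *active* at $q$ if $w(q)\neq0$.

We first derive the polarized form of (2). For arbitrary functions $a,b$ and fields $X,Y$, the Leibniz rule gives
$$[aX,[bX,Y]]=a(Xb)[X,Y]+ab[X,[X,Y]]+\big((Xa)(Yb)-a\,XYb-b\,[X,Y]a\big)X.$$
Put $\Sigma(a,b)=[aX,[bX,Y]]+[bX,[aX,Y]]$. In $\Sigma(a,b)-\Sigma(ab,1)$, the terms containing $[X,Y]$ cancel. Expanding $XY(ab)$ in the remaining terms yields
$$\Sigma(a,b)-\Sigma(ab,1)=2\big((Xa)(Yb)+(Xb)(Ya)\big)X.\tag{8}$$
The left-hand side lies in $\mathfrak g$ whenever $X,aX,bX,abX$ and $Y$ do.

**Lemma 1.** *For a channel $(X,a)$ with weight $w$, the space $\mathcal A=w\mathcal N_X$ is contained in $\mathcal N_X$ and is closed under multiplication.*

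*Proof.* Put $\mu=(Xa)^2$. Apply (8) with $Y=\varphi X$, $\varphi\in\mathcal N_X$, first with $b=a$ and then with $b=a^2$. This shows that multiplication by $\mu$ and multiplication by $a\mu$ map $\mathcal N_X$ into itself.

If $\nu$ is either of these multipliers and $\varphi,\psi\in\mathcal N_X$, then
$$[\varphi X,\nu\psi X]-[\nu\varphi X,\psi X]=2(X\nu)\varphi\psi X.$$
Thus $(X\mu)\varphi\psi$ and $X(a\mu)\varphi\psi$ belong to $\mathcal N_X$. Multiplying them by $a\mu$ and $\mu$, respectively, and subtracting gives
$$\big(\mu X(a\mu)-a\mu X\mu\big)\varphi\psi=w\varphi\psi\in\mathcal N_X.$$
The choice $\psi=1$ shows that $\mathcal A\subseteq\mathcal N_X$. Moreover, $(w\varphi)(w\psi)=w(w\varphi\psi)\in\mathcal A$. ∎

**Lemma 2.** *Let $(X,a)$ be a channel that is active at $q$, and let $q\equiv_Xq'$. If $Y\in\mathfrak g$ and $Yb(q)\ne0$ for some $b\in\mathcal N_X$, then $q\equiv_Yq'$.*

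*Proof.* Both $w$ and $wb$ lie in $\mathcal A$, and $Y(wb)-bYw=wYb$ is nonzero at $q$. Hence the linear functional $\chi\mapsto Y\chi(q)$ on $\mathcal A$ is nonzero. Replacing $(Y,b)$ by $(X,a)$ shows the same for $\chi\mapsto X\chi(q)$.

A vector space is not the union of two proper subspaces. So there is $\chi\in\mathcal A$ for which $\Theta=(X\chi)(Y\chi)$ is nonzero at $q$.

By Lemma 1, $\chi X$ and $\chi^2X$ lie in $\mathfrak g$. For $\psi\in\mathcal N_Y$, apply (8) with both functions equal to $\chi$ and with $\psi Y$ in place of $Y$. This gives $\Theta\psi\in\mathcal N_X$. Taking $\psi=1$ yields $\Theta(q')=\Theta(q)\ne0$. Consequently $\psi(q')=\psi(q)$ for every $\psi\in\mathcal N_Y$. ∎

**Lemma 3.** *Let $(X,a)$ be a channel, $Q\subseteq\Pi\times\mathbb R^n$ compact, and $\Phi:Q\to\mathbb R$ continuous. Suppose that $\Phi(q)=\Phi(q')$ whenever the channel is active at $q$ and $q\equiv_Xq'$. Then $w\Phi X$ is a uniform limit on $Q$ of elements of $\mathfrak g$.*

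*Proof.* We use the following form of the Stone–Weierstrass theorem [25]. A continuous real function on $Q$ lies in the uniform closure of a subalgebra if it vanishes at the common zeros of the subalgebra and takes equal values at any two points that the subalgebra does not separate.

Since $w\in\mathcal A$, the function $w\Phi$ vanishes at the common zeros of $\mathcal A$. If $\mathcal A$ does not separate $q$ and $q'$, then $w(q)=w(q')$. Either this value is zero, or the channel is active at $q$ and $q\equiv_Xq'$. In both cases $w\Phi$ agrees at the two points. Hence $w\Phi$ is a uniform limit of elements of $\mathcal A\subseteq\mathcal N_X$. ∎

## Appendix B. Proof of Theorem 1

**Proposition 1.** *Let A1 hold, let $r\in(0,\infty]$, and let $Q\subseteq\mathcal K\times\mathbb R^n$ be compact. Suppose that $i\to i$ for all $i$ at every point of $Q$. Let $V:Q\to\mathbb R^n$ be continuous, with each $V^i$ constant on the classes of $\sim^i_r$ in $Q$. Then $V$ is a uniform limit on $Q$ of elements of $\mathfrak g_r$.*

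*Proof.* Apply Appendix A with $\mathfrak g=\mathfrak g_r$. By (5), each vector $v\in E^j$, together with a reading of agent $j$ shifted by some $c\in B_r$, forms a channel. We call these the channels of agent $j$. Fix $i$.

*Step 1: separation.* Suppose that a channel $(v,a)$ of agent $i$ is active at $q=(f,x)\in Q$, and that $q\equiv_vq'=(g,x')$. We claim that $q\sim^i_rq'$.

Call agent $j$ *reached* if it has a channel $(e,a')$ that is active at $q$ and satisfies $q\equiv_eq'$. Agent $i$ is reached. If $j$ is reached, then all its shifted readings lie in $\mathcal N_e$. Since $\sigma$ is injective, $f^j(x+c)=g^j(x'+c)$ for all $c\in B_r$.

Now let $j$ be reached and $k\to j$. The vectors $e'\in E^k$ with $\partial_{e'}f^j\equiv0$ on the window form a proper subspace. Because $k\to k$, so do those with $\partial_{e'}f^k\equiv0$. Choose $e'$ outside both subspaces.

Some shifted reading $b\in\mathcal N_e$ of agent $j$ then has $\partial_{e'}b(q)\ne0$, so Lemma 2 gives $q\equiv_{e'}q'$. Also, $e'$ belongs to a channel of agent $k$ that is active at $q$. Thus $k$ is reached. By induction all of $S^i(q)$ is reached, which proves the claim.

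*Step 2: decomposition.* At each $q\in Q$, some shifted reading of agent $i$ has a nonzero gradient with respect to $x^i$. The directions of the channels of agent $i$ that are active at $q$ therefore span $E^i$. Being active is an open condition. By compactness there are finitely many channels $(v_l,a_l)$ of agent $i$, with weights $w_l$, such that
$$G=\sum_lw_l^2\,v_lv_l^\top$$
is positive definite on $E^i$ at every point of $Q$.

Regard $V^i$ as an element of $E^i$ and put $\Phi_l=w_l\,v_l^\top G^{-1}V^i$. Then
$$V^i=\sum_lw_l\Phi_lv_l.$$
Each $w_l$ is determined by $f^i$ on the window. Hence each $\Phi_l$ is continuous and constant on the classes of $\sim^i_r$. By Step 1 and Lemma 3, every summand is a uniform limit of elements of $\mathfrak g_r$. Summing over $l$ and $i$ completes the proof. ∎

The next lemma uses the classical commutator construction (see, e.g., [26]). We include the proof because uniformity in $f$ is needed.

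**Lemma 4.** *Let A1 hold, let $W\in\mathfrak g_r$, let $C$ be compact and let $\eta>0$. For all sufficiently small $\delta>0$ there is a $\delta$-periodic law with $\sup|c|<r$, whose signals vanish near the multiples of $\delta$, such that for all $f\in\mathcal K$:*

- (i) *if $z(0)\in C$, then $|z(\delta)-z(0)-\delta W(f,z(0))|\le\eta\delta$;*
- (ii) *every solution satisfies $|z(t)-z(t')|\le\eta$ whenever $|t-t'|\le\delta$.*

*Proof.* We claim that for each iterated bracket $U$ of $d$ generators (5) there is a finite composition $\Psi_\tau$ of flows $e^{\pm\tau b}$ of generators with
$$\Psi_\tau(z)=z+\tau^dU(z)+O(\tau^{d+1}).$$
All derivatives of these compositions with respect to $(\tau,z)$ are continuous in $(f,\tau,z)$. The remainders here and below are therefore uniform for $f\in\mathcal K$ and for $z$ in compact sets.

The claim is clear for $d=1$. Suppose that it holds for $U$ and $U'$, of lengths $d$ and $d'$. Write $\Psi_\tau=\mathrm{id}+\tau^dA_\tau$ and $\Psi'_\tau=\mathrm{id}+\tau^{d'}A'_\tau$, where $A,A'$ are smooth, $A_0=U$ and $A'_0=U'$. Then
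$$\begin{aligned}\Psi'_\tau\circ\Psi_\tau-\Psi_\tau\circ\Psi'_\tau&=\tau^{d'}(A'_\tau\circ\Psi_\tau-A'_\tau)-\tau^d(A_\tau\circ\Psi'_\tau-A_\tau)\\&=\tau^{d+d'}[U,U']+O(\tau^{d+d'+1}).\end{aligned}$$
The Jacobian of $(\Psi_\tau\circ\Psi'_\tau)^{-1}$ is $I+O(\tau)$. Hence $(\Psi_\tau\circ\Psi'_\tau)^{-1}\circ\Psi'_\tau\circ\Psi_\tau$ proves the claim for $[U,U']$.

Real coefficients can be absorbed into $v$ in (5), so $W$ is a finite sum of iterated brackets. Let their lengths be $d_l\le d$. Compose the corresponding maps with $\tau=\delta^{1/d_l}$. The result is
$$z+\delta W(f,z)+O(\delta^{1+1/d}).$$
It is a composition of a fixed number of flows of fixed generators, each for a time $O(\delta^{1/d})$.

Divide $[0,\delta]$ into one slot for each flow. Suppose that the flow is $e^{\tau b}$ with $b=\sigma(f^i_l(\cdot+c_0))^pv$. In its slot, move $c$ smoothly from $0$ to $c_0$ along the segment. Hold it there and apply $u^i_{lp}=\beta(t)v$, where $\beta$ is a smooth bump of one sign with integral $\tau$. Then return $c$ to $0$. All other signals are zero.

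During this slot $\dot z=\beta(t)b(f,z)$, so the slot executes the flow exactly. This proves (i). The generators are bounded, so the center travels a distance $O(\delta^{1/d})$ in each period. This proves (ii). ∎

**Lemma 5.** *Let $(f,x_0)\sim^i_r(g,x_0')$. Let $x$ and $x'$ be solutions for $f$ and $g$ under the same uncoupled controller, with $x(t_0)-x_0=x'(t_0)-x_0'$. As long as both displacements remain in $B_r$, we have $x^i(t)-x^i_0=x'^i(t)-x_0'^i$.*

*Proof.* Let $S=S^i(f,x_0)$. For $j\in S$, the maps $c\mapsto f^j(x_0+c)$ and $c\mapsto g^j(x_0'+c)$ coincide on $B_r$. Their derivatives with respect to $c^k$ vanish for $k\notin S$. Since $B_r$ is a ball, they depend only on the components of $c$ in $S$.

The displacements and internal states of the agents in $S$ therefore solve the same closed initial value problem in both systems. Its solution is unique. ∎

*Proof of Theorem 1.* Proposition 1 shows that 1 implies 2. Every law is an uncoupled controller, so 3 implies 4.

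Assume 2 and fix $r,\epsilon,T,C$. Let $C'\subseteq D$ be a compact neighborhood of $C$. Let $M$ be a bound and $L$ a Lipschitz constant for $V$ on $\mathcal K\times C'$. Choose $W\in\mathfrak g_r$ within $\eta$ of $V$ on this set, and take the law of Lemma 4 for $W$ and $C'$.

Let $e_k$ denote $|z-\zeta|$ at the successive multiples of $\delta$ in $[t_0,t_0+T]$. Then $e_0\le\eta+M\delta$. As long as the corresponding centers lie in $C'$,
$$e_{k+1}\le(1+L\delta)e_k+2\eta\delta+LM\delta^2,$$
and hence
$$e_k\le e^{LT}\big(\eta+M\delta+T(2\eta+LM\delta)\big).\tag{9}$$
For small $\eta$ and $\delta$, this bound keeps those centers in $C'$ by induction. At all other times the error exceeds the right-hand side of (9) by at most $\eta+M\delta$. This proves 3.

Assume 4, and let $(f,x_0)\sim^i_r(g,x_0')$ with $r>\rho$. Choose $r'\in(\rho,r)$. Let $\zeta,\zeta'$ be the solutions of the algorithm for $f,g$ that start at $x_0,x_0'$ at time $0$. Choose $T$ so small that both exist on $[0,T]$ and move by less than $(r-r')/2$.

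For $\epsilon<(r-r')/2$, take a controller with $\sup|c|<r'$ that follows both solutions within $\epsilon$. Both displacements stay in $B_r$. By Lemma 5,
$$\big|(\zeta^i(t)-x^i_0)-(\zeta'^i(t)-x_0'^i)\big|<2\epsilon,\qquad t\in[0,T].$$
Let $\epsilon\to0$ and differentiate at $t=0$. This gives $V^i(f,x_0)=V^i(g,x_0')$, which proves 1. ∎

## Appendix C. Proof of Theorem 2

**Necessity.** Under any output feedback, a local isomorphism $\theta$ maps trajectories of $P$ in its domain to trajectories of $P'$. Letting $\epsilon\to0$ in Definition 2 shows that $\theta$ maps short solutions of $V(P,\cdot)$ to solutions of $V(P',\cdot)$. Differentiation gives the stated identity.

**Sufficiency.** Put $X_v=\sum_\alpha v_\alpha X_\alpha$ and $a=\sigma\circ f$. A *word* is a finite sequence $(v_1,\dots,v_k)$ in $\mathbb R^m$, and its *length* is $\sum_l|v_l|$. On each plant it acts as the diffeomorphism $g=e^{X_{v_k}}\circ\dots\circ e^{X_{v_1}}$. By A3 these maps exist and depend continuously on the plant. They tend to the identity in $C^1$ on compact sets as the length tends to zero.

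For every plant, every point $x$ and every $\delta>0$, the words $h$ of length less than $\delta$ have three properties.

- (W1) The points $hx$ form an open neighborhood of $x$.
- (W2) The differentials at $x$ of the functions $f\circ h$ span the dual of $\mathbb R^n$.
- (W3) The vectors $h^*X_v(x)$, $v\in\mathbb R^m$, span $\mathbb R^n$.

Property (W1) is the Chow–Rashevskii theorem. For (W2) and (W3), differentiate at zero with respect to the durations of the factors of $h$. This produces the iterated derivatives and brackets in A4.

Fix $r>0$ and a closed ball $C'$, and put $Q=\mathcal P\times C'$. Let $\mathfrak g$ be generated by the fields $g^*(a^pX_v)$, where $0\le p\le3$ and $g$ has length less than $r$. The pairs $(g^*X_v,a\circ g)$ are channels. We call such a channel *short* if $g$ has length less than $r/3$.

For $q=(P,x)$ and $q'=(P',x')$, write $q\approx q'$ if $f(gx)=f'(gx')$ for all words of length less than $r$. Here each word acts through the respective plant.

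*Step 1: the active short channels span $\mathbb R^n$ at each $q$.* The open set on which some $X_\alpha f$ is nonzero is dense. Otherwise $f$ would be constant on an open set by (W1), contrary to (W2). By (W1), this set contains a point $g_0x$ with $g_0$ of length less than $r/3$.

It also contains $hg_0x$ for all words $h$ of sufficiently small length. For each such $h$, the channel with word $hg_0$ is short, and it is active for all $v$ outside a hyperplane. The claim follows from linearity in $v$ and from (W3) at $g_0x$.

*Step 2: separation.* Let the short channel $(Y_0,a_0)=(g_0^*X_v,a\circ g_0)$ be active at $q$, and let $q\equiv_{Y_0}q'$. We claim that $q\approx q'$.

Put $Y_h=(hg_0)^*X_v$ and $a_h=a\circ h\circ g_0$. For all $h$ of sufficiently small length, continuity gives $Y_ha_0(q)\ne0$ and $Y_ha_h(q)\ne0$. Thus $(Y_h,a_h)$ is active at $q$, and $q\equiv_{Y_h}q'$ by Lemma 2.

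Let $g$ be any word of length less than $r$. By A4, some $Y=g^*X_\alpha$ is nonzero at $q$. By (W2) at $g_0x$, we have $Ya_h(q)\neq0$ for one of the above words $h$. A second application of Lemma 2 gives $q\equiv_Yq'$. Since $a\circ g\in\mathcal N_Y$, we obtain $f(gx)=f'(gx')$.

*Step 3: construction of a local isomorphism.* This is the uniqueness argument of realization theory, compare [23]. By (W2) and compactness, there are finitely many words $g_k$ of length less than $r/3$ such that $H=(f\circ g_k)_k$ has injective $x$-derivative $DH$ throughout $Q$. Write $H_P=H(P,\cdot)$.

Let $q\approx q'$ in $Q$. For small $\delta<r/3$, the neighborhoods of $x$ and $x'$ given by (W1) are embedded by $H_P$ and $H_{P'}$, respectively. Their images coincide, because $H_P(hx)=H_{P'}(hx')$. Thus
$$\theta=H_{P'}^{-1}\circ H_P$$
is a diffeomorphism between these neighborhoods, and $\theta(hx)=hx'$.

It follows that $f'\circ\theta=f$. Appending a small last factor to $h$ and differentiating gives $D\theta\,X_\alpha=X'_\alpha\circ\theta$. So $\theta$ is a local isomorphism. The hypothesis on $V$, together with $H_{P'}\circ\theta=H_P$, shows that $DH\,V$ has the same value at $q$ and $q'$.

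*Step 4: density.* By Step 1 and compactness, there are finitely many short channels $(Y_l,a_l)$, with weights $w_l$, such that the vectors $w_lY_l$ span $\mathbb R^n$ throughout $Q$. Let $J$ be the matrix with columns $w_l\,DH\,Y_l$. It has constant rank $n$, so its Moore–Penrose inverse $J^+$ is continuous.

The matrix $J$ is constant on the classes of $\approx$. Indeed, if $Y_l=g^*X_v$, then
$$Y_l(f\circ g_k)(x)=\frac{d}{d\tau}\Big|_{\tau=0}f\big(g_k\,g^{-1}e^{\tau X_v}g\,x\big),$$
and this word has length less than $r$ for small $\tau$. Similarly, $w_l$ is determined by the values $f(e^{\tau X_v}gx)$.

Hence $\Phi=J^+DH\,V$ is continuous and constant on these classes. The range of $J$ equals that of the injective matrix $DH$, so
$$V=\sum_lw_l\Phi_lY_l.$$
By Step 2 and Lemma 3, $V$ is a uniform limit on $Q$ of elements of $\mathfrak g$.

*Step 5: realization.* The flow of $g^*(a^pX_v)$ is $g^{-1}\circ e^{\tau a^pX_v}\circ g$. It is executed by running the word $g$ in open loop, applying the feedback $u=\beta(t)\sigma(y)^pv$, and running $g$ backwards. Let $g_t$ be the part of the word that is in effect at time $t$. The point $z=g_t^{-1}(x)$ moves only while the feedback acts, and then it moves along the generator.

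The proof of Lemma 4 therefore applies to this center, with (ii) restricted to solutions that start in a given compact set. On compact sets we have $|x-z|=O(r)$, uniformly in $\mathcal P$.

Given $C$, $T$ and $\epsilon$, take $C'$ to contain $C$ in its interior. Estimate (9) holds with an additional initial error $O(r)$, and its constants $L$ and $M$ do not depend on $r$. Choosing first $r$, then $\eta$, and finally $\delta$ sufficiently small gives $|x(t)-\zeta(t)|<\epsilon$ on $[t_0,t_0+T]$. ∎
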